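\documentclass[amsmath,amssymb,twocolumn,pra]{revtex4-1}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Global stability and chaos at long response times in nano-cavities with a relaxing Kerr nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large-amplitude dynamics of a nanocavity with detuning $\delta$ and Kerr response time $\tau$. A Lyapunov function shows that for $\tau\ge 2+\frac{3\sqrt3}{4}|\delta|$ every trajectory settles on a steady state, at any input power. Conversely, we prove that for every $\tau>0$ the cavity has strange attractors once $-\delta\ge K(1+\tau)^3/\tau^2$, where $K$ is a universal constant. The longest response time compatible with chaos therefore grows linearly with the detuning, and is not bounded by $\tau=1$ as numerical work had suggested. Chaos requires a power of order $|\delta|$ only, and it occurs in cavities that switch up to a stable state.
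\end{abstract}
\maketitle

\section{INTRODUCTION}

A passive cavity driven by constant light can oscillate when its nonlinearity reacts with a lag. Self-pulsing (SP) and chaos were predicted first for long ring cavities \cite{Ikeda80}, and then by Ikeda and Akimoto for short cavities with a relaxing Kerr medium \cite{Ikeda82}. Their three-dimensional model also describes photonic crystal nano-cavities \cite{Armaroli} and thermo-optical microcavities \cite{Geng}.

Armaroli \emph{et al.}\ \cite{Armaroli} solved the linear stability problem of this model. They found that the Hopf bifurcation disappears above a critical response time $\tau_c\approx|\delta|/2$. From a numerical survey of Lyapunov exponents they concluded that chaos needs $\tau<1$, demands very high power, and is incompatible with bistable switching. Later, Braeckeveldt \emph{et al.}\ \cite{Braeck} continued period-doubling and homoclinic bifurcations numerically at $\tau=1/2$ (in our units), and followed the Hopf curves to larger $\tau$. Peters and Rodriguez \cite{Peters} simulated chaos at long memory times in a different, mechanical oscillator. For the cavity itself we know of no proof of chaos. Nor do we know of a proof that a slow response prevents oscillations of finite amplitude, on which linear analysis is silent.

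In this paper we prove both. We first bound the response time of \emph{any} persistent oscillation, by a quantity asymptotic to $2.6\,\tau_c$. We then show that chaos exists at every response time, and that it survives up to a fixed fraction of $\tau_c$ at large detuning. The proof of chaos passes from a heteroclinic cycle of Bykov type \cite{Bykov} to a Shilnikov loop, a route that Ib\'a\~nez and Rodr\'iguez used for nilpotent singularities \cite{Ibanez}. Here the cycle has to be constructed for a different limit equation, in which no explicit connection is available to us. No numerical computation is used.

\section{Model definition and nonlinear stability analysis}

With the normalization of Ref.~\cite{Armaroli}, the field $a$ and the frequency shift $n$ obey
\begin{equation}\label{model}
\dot a=\sqrt P+(i\Delta-1)a,\qquad \tau\dot n+n=|a|^2,
\end{equation}
where $\Delta=\delta+n$, $P>0$ is the input power, and the time unit is twice the photon lifetime. The opposite sign of the Kerr coefficient is covered by $\delta\to-\delta$, $a\to a^*$. We write $D=-\delta$.

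Let us recall the linear theory \cite{Armaroli}. The steady states $n=|a|^2=E$ solve
\[
P=\mathcal P(E)\equiv E[1+(\delta+E)^2].
\]
For $D>\sqrt3$ the response is bistable, with knees at $E_b^\pm=(2D\pm\sqrt{D^2-3})/3$ and $P_b^\pm=\mathcal P(E_b^\pm)$. Up-switching takes place at $P_b^-$. A state with $\mathcal P'(E)<0$ is a saddle with one unstable direction. By the Routh--Hurwitz criterion, a state with $\mathcal P'(E)>0$ is stable if
\begin{equation}\label{RH}
E\Delta<\tau\left[(1+1/\tau)^2+\Delta^2\right].
\end{equation}
For $\delta<0$ this holds at all powers exactly when $\tau$ exceeds the positive root $\tau_c$ of $\tau^3+\tau^2-(1+\delta^2/4)\tau-1$.

Our first result is a criterion that applies to arbitrary initial conditions. Define
\[
R=1+\Delta^2,\qquad k=\Delta+\sqrt R>0,\qquad \Phi(n)=\frac{nk}{R}.
\]

\begin{theorem}\label{th1}
If $\tau>\max_{0\le n\le P}\Phi(n)$, every solution of Eqs.~\eqref{model} converges to a steady state. In particular this is so

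(i) for all $P$, if $\tau\ge\tau_g\equiv2+\frac{3\sqrt3}{4}\max(D,0)$;

(ii) for all $P\le D/2$, if $D>0$ and $\tau\ge2/D^2$.
\end{theorem}

\emph{Proof.} Put $p=\dot n$, $W=|\dot a|^2$ and $\alpha+i\beta=a^*\dot a$. We have
\[
\ddot a=(i\Delta-1)\dot a+ipa,\qquad \sqrt P=\dot a+(1-i\Delta)a,
\]
and $|a|^2=n+\tau p$. These give three exact relations:
\begin{subequations}
\begin{align}
\dot W&=-2W+2p\beta,\label{i1}\\
P-Rn&=W+2\alpha-2\Delta\beta+\tau Rp,\label{i2}\\
\tau pW&=\alpha^2+\beta^2-nW.\label{i3}
\end{align}
\end{subequations}
Consider the function
\begin{equation}\label{V}
V=hW+\int_0^n g\,(Rn-P)\,\mathrm dn,
\end{equation}
with $h=1/(kR)$ and $g=h/\sqrt R$. Its derivative follows from Eqs.~\eqref{i1} and \eqref{i2}:
\begin{align*}
\dot V={}&(h_\Delta-g)pW-2hW-2gp\alpha\\
&+2(h+\Delta g)p\beta-\tau Rgp^2.
\end{align*}
The weights satisfy $h_\Delta-g=-2gk/\sqrt R$ and $h+\Delta g=gk$. Hence
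\[
-\frac{\dot V}{g}=\frac{2k}{\sqrt R}\,pW+2\sqrt R\,W+2p(\alpha-k\beta)+\tau Rp^2 .
\]
We eliminate $pW$ with Eq.~\eqref{i3}. Since $2k\sqrt R=1+k^2$,
\[
2k\sqrt R\,(\alpha^2+\beta^2)=(\alpha-k\beta)^2+(k\alpha+\beta)^2,
\]
and we arrive at
\begin{align}\label{Vdot}
\dot V={}&-2h\Big[1-\frac{\Phi(n)}{\tau}\Big]W\nonumber\\
&-\frac{g}{\tau R}\left[(\tau Rp+\alpha-k\beta)^2+(k\alpha+\beta)^2\right].
\end{align}

The inequality $\mathrm d|a|/\mathrm dt\le\sqrt P-|a|$ shows that every solution is bounded and that $n$ approaches $[0,P]$. So $\Phi(n)<\tau$ at late times, and $V$ is then nonincreasing. By LaSalle's principle $\dot a\equiv0$ on the limit set. There $0=\ddot a=ipa$, and $a\neq0$ because $P>0$, so $p=0$. The limit set thus consists of steady states. It is connected and there are at most three such states, so it is a single point.

For (i), set $\Delta=\tan\psi$ with $|\psi|<\pi/2$. Then
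\[
\Phi=(\sin\psi+D\cos\psi)(1+\sin\psi).
\]
Because $0<\cos\psi\,(1+\sin\psi)\le3\sqrt3/4$, we get $\Phi<\tau_g$. For (ii), $0\le n\le D/2$ implies $\Delta\le-D/2$ and $k<1/(2|\Delta|)$. Hence $\Phi<2/D^2$. $\square$

Fix $\delta<0$ and consider the supremum of the response times at which some trajectory, at some power, fails to settle. The Hopf bifurcation shows that it is at least $\tau_c$, and Theorem~\ref{th1} shows that it is at most $\tau_g$. The ratio $\tau_g/\tau_c$ tends to $3\sqrt3/2$ as $D\to\infty$. The linear estimate therefore gives the right order for the full nonlinear problem.

\section{The chaotic regime}

By a strange attractor we mean a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent. For a saddle-focus with eigenvalues $\lambda>0$ and $-\rho\pm i\omega$, we call $\nu=\rho/\lambda$ the saddle index.

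\begin{theorem}\label{th2}
There are constants $K\ge2$ and $\eta>0$, and an interval $I\subset(16/9,25)$, such that the following hold whenever $\tau>0$ and
\begin{equation}\label{cond}
D\ge K\,\frac{(1+\tau)^3}{\tau^2}.
\end{equation}

(a) For every $P$ with $P/D\in I$, the flow has a horseshoe with topological entropy at least $\eta\,(D/\tau)^{1/3}$.

(b) For some $P_h$ with $P_h/D\in I$, the steady state on the negative-slope branch is a saddle-focus with $1/2<\nu<1$, and it has a homoclinic orbit.

(c) Every neighborhood of $P_h$ contains a set of powers of positive Lebesgue measure at which the flow has a strange attractor.
\end{theorem}

The proof has five steps.

\emph{Step 1: the far-detuned limit.} Let
\[
c=\sqrt{D/P},\qquad \Omega=\left(\frac{2D}{\tau c}\right)^{1/3},
\]
and introduce the time $s=\Omega t$ and variables $(\varphi,w,u)$ by
\[
a=\sqrt D\,re^{i\varphi},\qquad r^2=1+\frac{2u}{c\Omega},\qquad \Delta=\Omega w .
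\]
With a prime for $\mathrm d/\mathrm ds$, Eqs.~\eqref{model} become exactly
\begin{equation}\label{scaled}
\begin{aligned}
\varphi'&=w-\epsilon_1c^{-2/3}r^{-1}\sin\varphi,\\
w'&=u-\epsilon_2c^{1/3}w,\\
u'&=r\cos\varphi-cr^2.
\end{aligned}
\end{equation}
Here $r^2=1+2\epsilon_1c^{-2/3}u$, $\epsilon_1=(\tau/2D)^{1/3}$ and $\epsilon_2=\epsilon_1/\tau$. Since
\[
(\epsilon_1+\epsilon_2)^3=\frac{(1+\tau)^3}{2D\tau^2},
\]
condition \eqref{cond} says that $\epsilon=(\epsilon_1,\epsilon_2)$ is small, uniformly in $\tau$. On compact sets the field \eqref{scaled} is analytic in the variables and in $(c,\epsilon)$ near $\epsilon=0$. At $\epsilon=0$ it reduces to
\begin{equation}\label{limit}
\varphi'''=\cos\varphi-c,\qquad w=\varphi',\quad u=\varphi'' .
\end{equation}
This equation is invariant under the reversal
\[
S:(\varphi,w,u)\mapsto(-\varphi,w,-u),\qquad s\mapsto-s.
\]
(A reversible limit with a similar origin is known for injected lasers \cite{POB}.)

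Take $0<c<1$ and put $\varphi_c=\arccos c$, $\lambda=(\sin\varphi_c)^{1/3}$. There are two equilibria, $O_\pm=(\pm\varphi_c,0,0)$, and $S$ exchanges them. The eigenvalues are $\lambda$ and $\lambda e^{\pm2\pi i/3}$ at $O_-$, and their negatives at $O_+$. Thus $O_-$ has one unstable direction and $\nu=1/2$. For small $\epsilon$ it continues to the negative-slope steady state. We shall use the monotone quantity
\begin{equation}\label{L}
L=wu-G(\varphi),\qquad L'=u^2,
\end{equation}
where $G(\varphi)=\sin\varphi-c\varphi$ and $\varphi$ is followed on the real line.

\emph{Step 2: a connection from $O_-$ to $O_+$.} Let $\Gamma_c$ be the unstable separatrix of $O_-$ that starts with $w,u>0$. While $u>0$, both $w$ and $\varphi$ increase. Moreover $u'>0$ for $|\varphi|<\varphi_c$, and $u'<0$ for $\varphi_c<\varphi\le\pi$. So exactly one of three cases occurs:

(A) $u$ has a first, simple zero at some $\varphi<\pi$;

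(B) $u$ stays positive up to and including $\varphi=\pi$;

(C) $u$ first vanishes at $\varphi=\pi$.

\noindent Cases (A) and (B) are open in $c$. Along $\Gamma_c$, Eq.~\eqref{L} gives
\begin{equation}\label{wu}
wu=G(\varphi)+G(\varphi_c)+\int_{-\infty}^s u^2\,\mathrm ds .
\end{equation}

For $c=1/5$ we have $\sin\varphi_c>0.97>3\pi/10>c(\pi+\varphi_c)$. The function $G(\varphi)+G(\varphi_c)$ starts from zero at $-\varphi_c$, rises, then falls, and is still positive at $\pi$. Hence $wu>0$ throughout, and (B) holds.

For $c=3/4$ we have $\varphi_c<\pi/4$ and $G(\varphi_c)\le\varphi_c/4<\pi/16$. Suppose that (A) fails. At $\varphi=\pi$, Eq.~\eqref{wu} then requires
\[
\int u^2\,\mathrm ds>\frac{3\pi}{4}-\frac{\pi}{16}=\frac{11\pi}{16}.
\]
On the other hand, $u'\le1/4$ gives $(u^2)'\le w'/2$, so $u^2\le w/2$. This yields $(w^{3/2})'\le3\varphi'/\sqrt8$. The maximum $u_m$ of $u$ is reached at $\varphi=\varphi_c$, and therefore
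\[
u_m^3\le\frac{w^{3/2}}{\sqrt8}\le\frac38\,(2\varphi_c)<\frac{3\pi}{16}.
\]
From $(w^2/2)'=u\varphi'$ we get $w^2<5\pi u_m/2$ at $\varphi=\pi$. Consequently
\[
\int u^2\,\mathrm ds=\int u\,\mathrm dw\le u_mw<\frac{\sqrt{120}\,\pi}{16}<\frac{11\pi}{16},
\]
a contradiction. So (A) holds at $c=3/4$.

Let $c_*\in(1/5,3/4)$ be the first value above $1/5$ at which (B) fails. By openness (C) holds there. The point $(\pi,w,0)$ is fixed by $S$ modulo $2\pi$. Hence $\Gamma_{c_*}$ is symmetric and tends to $(2\pi+\varphi_c,0,0)\equiv O_+$, with $w>0$ all along.

This connection is broken for $c$ slightly below $c_*$. Otherwise $\Gamma_c$ and its mirror image about $\varphi=\pi$ would both be the stable separatrix of $O_+$ with $w>0$, so they would coincide. The single point of $\Gamma_c$ with $\varphi=\pi$ would then have $u=0$, contrary to (B).

\emph{Step 3: a transverse connection from $O_+$ to $O_-$.} We shoot from the symmetry line, in the spirit of earlier work on third-order equations \cite{Kopell}. Start at $(0,-w_0,0)$ with $w_0>0$. The orbit enters the strip $-\pi<\varphi<0$, and $L>0$ for $s>0$.

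Since $G(0)=0$ and $G(-\pi)=c\pi$, we have $wu=L+G>0$ at any exit from the strip. All exits are therefore transverse, and the values of $w_0$ leading to each side form disjoint open sets. Neither set is empty. For small $w_0$ the orbit returns to $\varphi=0$, because $\varphi'''>(1-c)/2$ near $\varphi=0$. For large $w_0$ it reaches $-\pi$ first, because $|\varphi'''|\le2$.

Hence some orbit stays in the strip for all $s>0$. On it $\varphi$ and $\varphi'''$ are bounded, and so are $w$ and $u$ by Taylor's formula. By Eq.~\eqref{L}, $u\equiv0$ on its limit set. The orbit therefore tends to $O_-$, the only equilibrium in the closed strip. By symmetry it tends to $O_+$ as $s\to-\infty$.

Let $T$ be the tangent plane of $W^s(O_-)$ at $(0,-w_0,0)$. The tangent plane of $W^u(O_+)$ at that point is $ST$, where $S=\mathrm{diag}(-1,1,-1)$. If $T=ST$, then $T$ is spanned by eigenvectors of $S$, so it contains $(0,1,0)$ or $(1,0,0)$.

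Now tangent vectors $(\xi,\xi',\xi'')$ evolve by $\xi'''=-\sin\varphi\;\xi$, and $-\sin\varphi>0$ for $s>0$. If all three components are initially nonnegative, they are nondecreasing. Neither of the two vectors above can then decay, whereas all vectors of $T$ do. Thus $T\ne ST$, and the two manifolds meet transversally.

\emph{Step 4: homoclinic orbit and horseshoes.} For $(c,\epsilon)$ near $(c_*,0)$, choose coordinates $(\zeta,y)\in\mathbb C\times\mathbb R$ near $O_+$, analytic also in the parameters, with $W^u=\{y=0\}$ and $W^s=\{\zeta=0\}$. In a small box $|\zeta|,|y|\le d$ we have
\[
\zeta'=\Lambda\zeta+O(d|\zeta|),\qquad y'=-\lambda_+y+O(d|y|),
\]
where $\mathrm{Re}\,\Lambda$, $\mathrm{Im}\,\Lambda$ and $\lambda_+$ are positive. So $|\zeta|$ grows and $|y|$ decays at exponential rates, and $\arg\zeta$ advances at a rate bounded away from zero. By Step 3, $W^s(O_-)$ meets the side $|\zeta|=d$ in an analytic curve $\arg\zeta=\Theta_0(y,c,\epsilon)$, defined for small $|y|$.

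At $\epsilon=0$ the separatrix $\Gamma_c$ enters the box at a point $\zeta_{\rm in}(c)$. By Step 2, this analytic function vanishes at $c_*$ but not identically. Its argument therefore has a limit as $c\uparrow c_*$. In the same limit the time spent in the box diverges. The exit height $y$ tends to zero, and the continuously followed exit angle $\Theta$ tends to $+\infty$. Hence
\[
\sigma(c,\epsilon)=\Theta-\Theta_0(y,c,\epsilon)
\]
satisfies $\sigma(c,0)\to+\infty$. For a large integer $m$, the analytic function $\sigma(c,0)-2\pi m$ thus changes sign at some $c_0\in(1/5,c_*)$. At $c_0$ the separatrix lies in $W^s(O_-)$, so it is homoclinic.

Shilnikov's theorem \cite{Shilnikov} states that a three-dimensional flow with an orbit homoclinic to a saddle-focus with $\nu<1$ has a horseshoe. We apply it at $(c_0,0)$, where $\nu=1/2$. A horseshoe is structurally stable. It persists for all small $\epsilon$ and all $c$ in an interval $[c_1,c_2]$ around $c_0$, with entropy per unit $s$ bounded below. Since $\Omega\ge(D/\tau)^{1/3}$, this proves (a) with $I=[c_2^{-2},c_1^{-2}]$.

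We choose the interval so that $\sigma(c,0)-2\pi m$ has opposite signs at its ends. These signs persist for small $\epsilon$. Hence $\sigma(\cdot,\epsilon)-2\pi m$ has a zero $c_h\in(c_1,c_2)$, which is of finite order by analyticity. The divergence of Eqs.~\eqref{model} equals $-2-1/\tau$, so $\lambda-2\rho<0$ and $\nu>1/2$. Also $\nu\to1/2$ as $\epsilon\to0$. This proves (b) with $P_h=D/c_h^2$.

\emph{Step 5: strange attractors.} H\'enon-like attractors are known to occur near such loops in generic families \cite{Homburg}. We do not know that our family is generic, so we carry out the standard rescaling \cite{PalisTakens}, allowing a zero of any finite order. From now on $\delta$ and $\tau$ are fixed and only $c$ varies. We use two published results.

\emph{Linearization} \cite{Takens}. There is an integer $N$, depending only on bounds for the real parts of the eigenvalues, with the following property. If a hyperbolic equilibrium of a smooth family has no resonance of order $2,\dots,N$, the family is locally linear in coordinates that are $C^8$ jointly in the point and the parameter.

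\emph{H\'enon-like families} \cite{MoraViana}. Given $Q$, there is $b_0>0$ with the following property. Let
\[
f_M(x,y)=(1-Mx^2,0)+\mathcal R(M,x,y)
\]
be a family of embeddings for $M\in[1,3]$ and $|x|,|y|\le2$. Suppose that, for some $b<b_0$,
\begin{gather*}
\|\mathcal R\|_{C^3}\le Q\sqrt b,\qquad b/Q\le|\det Df_M|\le Qb,\\
\|D\ln|\det Df_M|\,\|\le Q.
\end{gather*}
Then $f_M$ has a strange attractor for a set of $M$ of positive measure.

A resonance of order at most $N$ at $O_-$ would make $\nu$ a fraction with denominator at most $N$. No such fraction lies in $(\frac12,\frac12+\frac1{2N})$. After enlarging $K$, we may thus assume $\nu<0.51$ and use new coordinates $(\zeta,z)$ near $O_-$ in which
\[
z'=\lambda z,\qquad \zeta'=(-\rho+i\omega)\zeta .
\]
An orbit starting on the section $\zeta=q>0$ at height $z>0$ reaches $z=1$ with $\zeta=qz^{\nu-i\kappa}$, where $\kappa=\omega/\lambda$. It then follows the loop back to the section. The return map is
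\begin{equation}\label{return}
(\bar q,\bar z)=\Psi(qz^{\nu-i\kappa},c),
\end{equation}
where $\Psi=(\Psi_1,\Psi_2)$ is a $C^8$ local diffeomorphism in $\zeta$, and
\[
\Psi_2=\mu(c)+\mathrm{Re}[A(c)\zeta]+O(|\zeta|^2),\qquad A\neq0 .
\]
Both $\mu$ and $\sigma-2\pi m$ measure the distance of the separatrix from the same piece of $W^s(O_-)$. They differ by a nonvanishing $C^7$ factor. Hence $\mu$ is such a factor times $(c-c_h)^l$ for some $l\ge1$.

Consider the points at which $\bar q=q$ and $\partial_z\bar z=0$. Up to terms $O(z^\nu)$ these conditions read
\[
q=\Psi_1(0,c),\qquad \mathrm{Re}[A(\nu-i\kappa)z^{-i\kappa}]=0 .
\]
The second equation has simple roots in $\ln z$. For each large integer $j$, the implicit function theorem gives a solution $(q_j(c),z_j(c))$ with $\ln z_j=-j\pi/\kappa+O(1)$. At these roots $\mathrm{Re}[Az^{-i\kappa}]$ is bounded away from zero, and its sign alternates with $j$. Writing $\asymp$ for equality of magnitudes up to constants independent of $j$, we have at $(q_j,z_j)$
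\begin{gather*}
\bar z-\mu\asymp z_j^\nu,\qquad \partial_q\bar z\asymp z_j^\nu,\\
\partial_z^2\bar z\asymp z_j^{\nu-2},\qquad \partial_z\bar q\asymp z_j^{\nu-1}.
\end{gather*}
The last relation holds because the Jacobian of the map \eqref{return} is $\asymp z^{2\nu-1}$.

We rescale by
\[
z=z_j+\ell X,\qquad q=q_j+z_j^{3/2-\nu}Y,
\]
with $\ell=-2/\partial_z^2\bar z\asymp z_j^{2-\nu}$. For bounded $X,Y$, Taylor's formula gives
\begin{equation}\label{henon}
\begin{aligned}
\bar X&=M-X^2+BY+O(z_j^{1-\nu}),\\
\bar Y&=CX+O(z_j^{1-\nu}),
\end{aligned}
\end{equation}
where $B\asymp C\asymp z_j^{\nu-1/2}$ and $M=[\bar z(q_j,z_j)-z_j]/\ell$.

To check the remainders, note that a derivative of the map \eqref{return} containing $i$ differentiations in $z$ is $O(z^{\nu-i})$. The largest omitted terms of $\bar X$ are those in $X^3$ and $XY$, of sizes $z_j^{1-\nu}$ and $z_j^{1/2}$. Those of $\bar Y$ are in $X^2$ and $Y$, of sizes $z_j^{1/2}$ and $z_j^{\nu}$. Differentiation in $X,Y$ preserves these bounds, and each differentiation in $c$ costs a factor $O(j)$. With $b=|BC|\asymp z_j^{2\nu-1}$ and $\nu<0.51$, the remainders are $O(b^2)$ in the $C^3$ norm in $(X,Y,c)$.

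It remains to use $M$ as the parameter. Write $\ell M=\mu+e_j$, so that $e_j\asymp z_j^\nu$ and its $i$th derivative in $c$ is $O(j^iz_j^\nu)$. Choose the parity of $j$ so that $e_j$ and $\mu$ have opposite signs for $c>c_h$. Then $M$ vanishes at some $c_j=c_h+d_j$ with $d_j>0$ and $d_j^{\,l}\asymp z_j^\nu$. In particular $d_j$ is exponentially small in $j$.

On $|c-c_j|\le d_j/2$, the ratio $z_j(c)/z_j(c_j)$ tends to one and the derivative of $\mu$ dominates that of $e_j$. There
\[
\partial_cM\asymp\frac{z_j^{2\nu-2}}{d_j},\qquad \partial_c^iM=O\Big(\frac{z_j^{2\nu-2}}{d_j^{\,i}}\Big),\quad i=2,3 .
\]
So $M$ sweeps $[1,3]$ monotonically, and the first three derivatives of the inverse $c(M)$ are $O(d_jz_j^{2-2\nu})$. On this window $B$ and $C$ are constant up to $O(b^2)$ in the $C^3$ norm.

Finally, $X=Mx$ and $Y=My$ turn Eqs.~\eqref{henon} into
\[
(\bar x,\bar y)=(1-Mx^2+By,\;Cx)+O(b^2).
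\]
This family is H\'enon-like, with $Q$ independent of $j$ and $b\to0$ as $j\to\infty$. Each window with large $j$ therefore contains a set of $c$ of positive measure with a strange attractor of the return map. Its suspension is a strange attractor of the flow. The windows accumulate at $c_h$, which proves (c). $\square$

We can now revisit the three numerical conclusions of Ref.~\cite{Armaroli}.

The first concerns the response time. Let $\tau_{\rm ch}(\delta)$ be the supremum of the values of $\tau$ at which a strange attractor exists for some $P$. For $\tau\ge1$ we have $(1+\tau)^3/\tau^2\le8\tau$. Theorems~\ref{th1} and \ref{th2} thus give, for $\delta\le-8K$,
\begin{equation}\label{main}
\frac{|\delta|}{8K}\le\tau_{\rm ch}(\delta)\le2+\frac{3\sqrt3}{4}\,|\delta| .
\end{equation}
The limit $\tau<1$ is therefore not a property of the model. Chaos and SP have critical response times of the same order.

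The second concerns power. Condition \eqref{cond} implies $D>13$, so that
\[
P_b^+\le\mathcal P(D)=D,\qquad P_b^-\ge\mathcal P(D/3)>25D.
\]
The chaotic powers lie between $16D/9$ and $25D$. They are inside the hysteresis loop, and a factor of order $D^2$ below the up-switching power. Condition \eqref{cond} also implies $\tau D^2\ge64K^2$, so Theorem~\ref{th1}(ii) excludes all persistent oscillations for $P\le D/2$. The least power needed for chaos in the region \eqref{cond} is thus $D$ up to a factor between $1/2$ and $25$.

The third concerns switching. At $P=P_b^-$ the upper state has $E=2D-2E_b^-$. Hence for all $P\ge P_b^-$ and $D\ge4$ it satisfies
\[
\Delta\ge\frac{2\sqrt{D^2-3}-D}{3}\ge\frac D4 .
\]
If $\tau\ge5$, then $E=\Delta+D\le\tau\Delta$ and Eq.~\eqref{RH} holds. The lower branch has $\Delta<0$ and is always stable. So every cavity with $\tau\ge5$ that obeys \eqref{cond} has a stable upper state at and above the up-switching knee, which is the criterion for a switch used in Ref.~\cite{Armaroli}. Yet it has strange attractors within its hysteresis loop.

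In these cavities both Hopf thresholds lie below $P_b^-$. They are therefore outside the domain labeled BI+SP in Ref.~\cite{Armaroli}, where SP begins only above $P_b^-$. We do not decide whether that domain is free of chaos.

\section{Conclusions}

We have extended the critical response time of a Kerr nano-cavity from small perturbations to the full dynamics. Above $2+\frac{3\sqrt3}{4}|\delta|$ every trajectory comes to rest. For every response time, a sufficiently large negative detuning produces horseshoes and strange attractors at powers of order $|\delta|$. The longest response time that permits chaos is proportional to $|\delta|$ up to constant factors, and chaos can occur in a cavity with stable up-switching.

The constant $K$ comes from a compactness argument and is not explicit. The attractors we construct may have small basins and narrow power windows, so their observability is a separate question. It also remains open whether global convergence holds all the way down to $\tau_c$.

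\end{document}
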